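\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\BHomeo}{BHomeo}
\DeclareMathOperator{\BSTop}{BSTop}
\DeclareMathOperator{\BSO}{BSO}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bR}{\mathbb R}\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
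\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}

\title{Configuration space integrals for bundles of arbitrary 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Lin and Xie proved that Kontsevich's configuration space integrals of a $D^4$-bundle depend only on its formal smooth structure. We extend their theorem to every compact oriented 4-manifold $X$. Each trivalent graph cocycle with $2k$ vertices defines a class in $H^{k+5}(\BSTop(4),\BSO(4);\bR)$. These classes give configuration space integrals for topologically trivialized, formally smooth $X$-bundles over any base, without a framing. If $\pi_2(X)\otimes\bQ=0$, the integral of disk bundles extends to formally smooth $X$-bundles over spheres without any trivialization. This proves a conjecture of Lin and Xie for all such $X$, in all degrees. For closed $X$ with finite or free fundamental group, we show that the conjecture holds exactly when $b_2(X)=0$. We also obtain lower bounds for the cohomology of $\BSTop(4)$ and for the homotopy groups of the space of smooth structures on any $X$.
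\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact, connected, oriented smooth 4-manifold. Families of copies of $X$ are classified by three moduli spaces
\[
\cM^s(X)=\BDiff_\partial(X)\longrightarrow\cM^{fs}(X)\longrightarrow\cM^t(X)=\BHomeo_\partial(X).
\]
The middle one classifies \emph{formally smooth} bundles. These are topological bundles with a vector bundle structure on the vertical tangent microbundle, standard near the boundary. A basic problem is to understand how much information each map forgets.

For the disk, the main tool is Kontsevich's configuration space integral \cite{Ko}. Fix $k\ge2$. Let $\cA_k=\cA_k^{\rm even}\otimes\bR$ be the space of connected trivalent graphs with $2k$ vertices, oriented by ordering the edges, modulo the IHX relation. The integral is a class
\[
I\in H^k(\BDiff^{\Fr}_\partial(D^4);\cA_k)
\]
for framed smooth disk bundles. Over a sphere, framings exist and are unique after passing to multiples, so $I$ also defines a homomorphism on $\pi_k\BDiff_\partial(D^4)$. For each integral combination $\eta$ of graphs, Watanabe \cite{Wa18,Wa21} constructed an element $\alpha_\eta$ of this group with $I(\alpha_\eta)=\eta$. The space $\cA_k$ is nonzero for $k=2,5,9$, among other values.

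The main theorem of Lin and Xie \cite{LX} extends $I$ to framed topological disk bundles, and to formally smooth disk bundles over spheres. It follows that $\pi_{k+4}\Top(4)\otimes\bQ$ surjects onto $\cA^{\rm even}_k$. Their construction requires the fiber to be a disk.

\begin{Question}
Does the configuration space integral extend to formally smooth bundles with fiber $X$?
\end{Question}

An embedding $D^4\subset X$ sends $\alpha_\eta$ to a class $\alpha^X_\eta\in\pi_k\cM^s(X)$, which is trivial in $\cM^t(X)$. The question is closely tied to the following conjecture.

\begin{Conjecture}[Lin--Xie \cite{LX}]\label{conj}
If $\eta\ne0$ in $\cA_k$, then $\alpha^X_\eta$ has infinite order.
\end{Conjecture}

Let $\cF(X)$ be the space of lifts of the tangent microbundle $X\to\BSTop(4)$ to $\BSO(4)$ that are standard on $\partial X$. It classifies formally smooth bundles with a topological trivialization. Let $\Sm(X)$ be the homotopy fiber of $\cM^s(X)\to\cM^t(X)$. The Alexander trick and the embedding $D^4\subset X$ give a map
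\[
m_X:\BDiff^{\Fr}_\partial(D^4)\to\Sm(X)\to\cF(X).
\]
We will also use the following condition.
\begin{itemize}
\item[$(*)$] $X$ embeds smoothly in a closed oriented 4-manifold that has a connected regular cover $\widehat X$, with finitely presented deck group, such that $H_1(\widehat X;\bQ)=H_2(\widehat X;\bQ)=0$.
\end{itemize}
Here is our main result.

\begin{Theorem}\label{thm:main}
Let $k\geq2$.
\begin{enumerate}
\item There is a class $\bar\Theta\in H^{k+5}(\BSTop(4),\BSO(4);\cA_k)$ with the following property. For every $X$, its integral over $[0,1]\times X$ is a class
\[
I_X\in H^k(\cF(X);\cA_k)\qquad\text{with}\qquad m_X^*I_X=I.
\]
In particular, $I_X:\pi_k\cF(X)\otimes\bR\to\cA_k$ is surjective.
\item Suppose $\pi_2(X)\otimes\bQ=0$, or more generally that $X$ satisfies $(*)$. Then $I$ factors as a composition of homomorphisms
\[
\pi_k\BDiff_\partial(D^4)\to\pi_k\cM^{fs}(X)\to\cA_k .
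\]
Hence Conjecture~\ref{conj} holds for $X$, even in the formally smooth category.
\end{enumerate}
\end{Theorem}

For $X=D^4$, part (1) removes from the theorem of Lin and Xie the need for either a framing or a spherical base. To recover rational coefficients, apply a $\bQ$-linear retraction $\bR\to\bQ$. Part (2) covers all compact aspherical 4-manifolds. It also covers all connected sums of closed aspherical manifolds, rational homology spheres and copies of $S^1\times S^3$.

The first application concerns characteristic classes. Lin and Xie found one class in $H^7(\BSTop(4))$, corresponding to $k=2$. We obtain such classes for every $k$.

\begin{Corollary}\label{cor:top}
The Hurewicz image in $H_{k+5}(\BSTop(4);\bR)$ has dimension at least $\dim\cA_k$. For every oriented topological bundle $E\to B$ with closed 4-dimensional fibers, the fiber integral of $\bar\Theta$ is a class in $H^{k+1}(B;\cA_k)$ that vanishes if $E$ has a formal smooth structure.
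\end{Corollary}

The second application concerns smooth structures. The bound below was proved in \cite{LX} when $k=2$, when $\partial X\ne\emptyset$, or when $X$ has signature zero.

\begin{Corollary}\label{cor:sm}
For all $X$ and all $k\ge 2$, we have $\dim\pi_k\Sm(X)\otimes\bQ\ge\dim\cA_k$.
\end{Corollary}

The third application decides Conjecture~\ref{conj} for two classes of fundamental groups. It shows that, for these groups, the hypothesis of Theorem~\ref{thm:main}(2) is optimal.

\begin{Theorem}\label{thm:sharp}
Let $X$ be closed, with $\pi_1X$ finite or free. If $b_2(X)=0$, then $X$ satisfies $(*)$ and Conjecture~\ref{conj} holds for $X$. If $b_2(X)>0$, then every $\alpha^X_\eta$ has finite order.
\end{Theorem}

\begin{remark}
We do not decide Conjecture~\ref{conj} for every $X$. We say nothing about manifolds that satisfy neither $(*)$ nor the hypothesis of Proposition~\ref{prop:die}. Also, $I_{D^4}$ agrees with the invariant of \cite{LX} on smooth bundles, but we have not compared the two on other bundles.
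\end{remark}

\begin{remark}
Chen \cite{Ch} showed that $I$ is determined by the topology of the compactified 2-point configuration space bundle and framing data. Prigge \cite{Pr} extended Kontsevich's construction to smooth framed bundles with closed fibers. Watanabe \cite{Wa20} used twisted coefficients for homology $S^1\times S^3$s. Exotic mapping classes of certain aspherical 4-manifolds are constructed in \cite{KLMM}. Theorem~\ref{thm:acyclic} below is similar in spirit to the vanishing theorem of \cite{HLLR} for the usual tautological classes, but it assumes no isomorphism conjectures.

Our inductive construction is modeled on renormalization \cite{EG,Co} and on quasilocal Poincar\'e duality \cite{JF}. Maurer--Cartan elements in the graph complex, with a loop carrying the Euler class, appear for vector bundles in \cite{KW}. The proof of Proposition~\ref{prop:die} was suggested by the edge-cutting differential in the graph complexes of \cite{FNW}. Its arc-pushing argument is in the spirit of \cite{BG}.
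\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} collects facts on cohomology manifolds and graphs. Section~\ref{sec:systems} constructs our substitute for compactified configuration spaces. The characteristic classes are defined in Section~\ref{sec:classes} and compared with $I$ in Section~\ref{sec:compare}. Section~\ref{sec:vanishing} proves two vanishing theorems for them. The results stated above are proved in Section~\ref{sec:appl}.

\section{Outline of the proof}\label{sec:sketch}

On a smooth framed bundle, we can cut off the propagator very close to the diagonal. A connected graph $\Gamma$ then gives a current $w_\Gamma$ concentrated near the small diagonal. Stokes' theorem expresses $dw_\Gamma$ through graphs with fewer edges.

On a topological bundle, we try to solve the same equations by induction on the number of edges. This uses only local Poincar\'e duality. At each step there is an error supported on the small diagonal, which is represented by a form $\theta_\Gamma$ on the total space. For a trivalent graph cocycle $\gamma$, the form $\theta_\gamma$ can be made closed, and its class is $\Theta_\gamma$. On a disk bundle, Stokes' theorem identifies the integral of $\theta_\gamma$ with the Kontsevich integral over the boundary of the base. This gives Theorem~\ref{thm:main}(1).

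For part (2), a trivialization of $\alpha^X_\eta$ produces a topological $X$-bundle over $S^{k+1}$ on which $\Theta$ evaluates to $\eta$. We show that $\Theta$ vanishes on this bundle. The end compactification of $\widehat X$ is a cohomology manifold with the cohomology of $S^4$, so our classes extend over it. The Gysin sequence splits the extended class into two parts. The first vanishes by Stokes' theorem. The second is detected on the one-ended subgroups in Dunwoody's decomposition of the deck group. There the induction can be run at large scale, where it depends only on the group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families}
Unless stated otherwise, cohomology is sheaf cohomology with real coefficients.

An \emph{oriented cohomology $n$-manifold} is a locally compact, locally connected, separable metrizable space $F$ of finite dimension, with two properties. First, there are compatible isomorphisms $H^n_c(O)\cong\bR$ for connected open sets $O$. Second, each neighborhood $O$ of a point contains a smaller one $O'$ such that $H^j_c(O')\to H^j_c(O)$ is zero for $j\ne n$. Such spaces are closed under products and satisfy Poincar\'e duality, with dualizing complex $\bR[n]$ \cite[Ch.~V]{Br}. We call $F$ \emph{acyclic} if $H^*_c(F)\cong H^*_c(\bR^n)$. In that case duality gives $H^*(F;M)=M$ for every vector space $M$.

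A \emph{family} is a map $p:E\to B$ to a smooth manifold that is, locally on $E$, a projection $B'\times F\to B'$ with $F$ a cohomology 4-manifold. The fibers are continuously oriented. We write $E^V$ for the fiber power indexed by a finite set $V$, and $\Delta:E\to E^V$ for the diagonal.

We allow a countable group $H$ to act on the family, properly on $E$. Then all choices are made invariantly, and the cohomology of $E$ is Borel cohomology. We always assume that the points with trivial stabilizer, near which we can take $F=\bR^4$, are dense.

A \emph{morphism} of families is a map $E'\to E$ over a smooth map $B'\to B$, such that $E'\to B'\times_BE$ is an orientation-preserving local homeomorphism. It must be equivariant for some homomorphism between the groups. A closed subset $C\subset E$ is \emph{framed} if a neighborhood of it is given a smooth structure making $p$ a submersion, together with a vertical framing.

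\subsection{The graph Lie algebra}
Graphs may have loops and multiple edges. Their edges are ordered, and an odd permutation of the edges changes the sign. A graph is \emph{admissible} if it is connected, has no loops, and has all valences at least three.

Let $A$ be a nonnegatively graded commutative dg algebra. Let $\fg(A)$ be the space of isomorphism-invariant, alternating functions $\Gamma\mapsto\beta_\Gamma\in A$ on connected graphs with at least one edge. We say $\beta$ has degree $r$ if $\beta_\Gamma$ has degree $r+3e-4(v-1)$, where $\Gamma$ has $e$ edges and $v$ vertices. Put
\[
(\beta\bullet\beta')_\Gamma=\sum_{\Gamma'}\pm(-1)^{|\beta||\beta'_{\Gamma'}|}\,\beta'_{\Gamma'}\,\beta_{\Gamma/\Gamma'} .
\]
The sum is over connected subgraphs given by nonempty proper sets of edges. The sign $\pm$ is that of moving the edges of $\Gamma'$ to the front. The graded commutator of $\bullet$ is Kontsevich's Lie bracket.

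Let $m$ take the value $1$ on the single non-loop edge and $0$ on all other graphs. It has degree one, and $[m,m]=0$. Let $\fg'\subset\fg$ consist of the functions that vanish on this edge. Let $\fh\subset\fg'$ consist of those supported on admissible graphs and on the one-edge loop. Both are dg Lie algebras for $[m,-]$. Here we use that the loop commutes with $m$ and with itself, and acts on admissible graphs by adding a non-loop edge.

By a theorem of Kontsevich and Willwacher \cite[Prop.~3.4]{Wi}, the cohomology of the full connected graph complex is that of the admissible subcomplex, plus the polygons with $4j+1$ edges for $j\ge0$. Such a polygon has degree $4j-3$, and the case $j=0$ is the loop. Therefore
\begin{equation}\label{eq:Wi}
H^r(\fg'(\bR)/\fh(\bR))=0\qquad\text{for }r\le0 .
\end{equation}

A \emph{Maurer--Cartan element} will mean a degree one element $\theta\in m+\fg'(A)$ with $d\theta+\frac12[\theta,\theta]=0$. It is \emph{reduced} if $\theta-m\in\fh(A)$. A degree zero element $\beta\in\fg'(A)$ acts by the gauge transformation $\theta\mapsto\theta+d\beta+[\theta,\beta]+\cdots$.

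\begin{Lemma}\label{lem:gauge}
Let $J\subset A$ be a dg ideal with $H^0(J)=0$. Let $\theta$ be a Maurer--Cartan element with $\theta-m\in\fh(A)+\fg'(J)$. Then $\theta$ can be made reduced by a sequence of gauge transformations from $\fg'(J)$, only finitely many of which affect any given graph.
\end{Lemma}

\begin{proof}
Give a graph the weight $e+b_1$. The bracket adds weights. The element $m$ has weight one, and all other graphs have weight at least two. Let $\bar\theta$ be the image of $\theta-m$ in $(\fg'/\fh)(J)$, and suppose that its lowest term has weight $n$. In weights $n$ and $n+1$, the Maurer--Cartan equation reads
\[
d\bar\theta_n=0,\qquad d\bar\theta_{n+1}+[m,\bar\theta_n]=0 .
\]
So $\bar\theta_n$ defines a degree one cocycle in $(\fg'/\fh)\otimes H^*(J)$. By \eqref{eq:Wi} and $H^0(J)=0$, this cocycle is exact. Thus $\bar\theta_n=-[m,\beta_{n-1}]-d\beta_n$ with $d\beta_{n-1}=0$. Lift the $\beta_i$ to $\fg'(J)$ by extending them by zero. The gauge transformation $\beta_{n-1}+\beta_n$ removes $\bar\theta_n$ and changes nothing in lower weight. Now repeat.
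\end{proof}

The dual of $\cA_k$ is the space of \emph{cocycles}. These are the combinations $\gamma$ of admissible trivalent graphs with $2k$ vertices for which $\delta\gamma=0$, where $\delta\Gamma=\sum_e\pm\Gamma/e$. Every proper connected subgraph of an admissible trivalent graph has a vertex of valence at most two. Hence, for reduced $\theta$,
\begin{equation}\label{eq:closed}
d\theta_\gamma=-\theta_{\delta\gamma}=0,\qquad \deg\theta_\gamma=k+5 .
\end{equation}

\section{Construction of graph systems}\label{sec:systems}

\subsection{Forms and currents on a family}
A \emph{presentation} of $E$ is an equivariant map $\iota:E\to\ell^2(S)$, where $S$ is a countable $H$-set. We require that every point have a neighborhood which $(p,\iota)$ embeds in $B\times\bR^{S'}$ for some finite $S'\subset S$. To construct one, take an invariant locally finite cover by sets that embed in Euclidean space, and cut off their coordinates. Near a framed subset, we can and do take $(p,\iota)$ to be a smooth immersion.

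We add a real variable $t$, regarded as part of the base. Let $P$ be a manifold, possibly modeled on $\ell^2$, and let $\mathcal S$ be a sheaf of $C^\infty$-modules on $P\times\bR$. Let $\mathcal S^\infty$ be the sheaf on $P$ of germs at $t=+\infty$. Its stalk at $x$ is $\varinjlim\mathcal S(O\times(T,\infty))$, taken over all $O\ni x$ and all $T$.

\begin{Lemma}\label{lem:flabby}
The restriction of $\mathcal S^\infty$ to any subspace of $P$ is flabby.
\end{Lemma}

\begin{proof}
Put $\bar P=P\times(\bR\cup\infty)$. A section over a subset $Q\subset P$ is represented on an open neighborhood $G\subset\bar P$ of $Q\times\infty$, because $\bar P$ is metrizable. Let $G'$ be the set of points whose distance to $G\cap(P\times\infty)$ is less than half their distance to $\bar P\setminus G$. Inside $P\times\bR$, the closure of $G'$ lies in $G$. Multiply the representative by a smooth function on $P\times\bR$ that equals one on $G'$ and is supported in $G$. The result extends by zero.
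\end{proof}

Let $\Omega_{E^V}$ be the inverse image on $E^V$ of the germs at $t=\infty$ of smooth forms on $B\times\ell^2(S)^V\times\bR$. By the Poincar\'e lemma, it is a resolution of $\bR$ by commutative dg algebras. It is locally flabby, hence soft.

A \emph{fiberwise current} on $(B\times\bR)\times\bR^n$ is a smooth form on $B\times\bR$ with values in the currents on $\bR^n$. It sends compactly supported forms to forms on $B\times\bR$, and we grade it by the amount by which it changes degree. Fiberwise currents form a resolution of $\bR[n]$. They can be multiplied by forms, pushed forward, and pulled back along maps of bases. They also have an external product over the base.

Locally, $E^V$ is a locally closed subset of $B\times(\bR^{S'})^V$. Take the germs at $t=\infty$ of fiberwise currents on this space, and keep the sections supported in $E^V$. Let $\cD_{E^V}$ be the direct limit of these sheaves over $S'$. It is a module over $\Omega_{E^V}$. Let $\cD^\Delta_V\subset\cD_{E^V}$ and $\Omega^\Delta\subset\Omega_{E^2}$ be the subsheaves of sections supported on the small diagonal. We regard these two as sheaves on $E$.

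By Lemma~\ref{lem:flabby}, sections with supports compute local cohomology. Duality then shows that each of $\cD_{E^V}$ and $\cD_V^\Delta$ has a single cohomology sheaf $\bR$, in degrees $-4|V|$ and $-4$ respectively. A \emph{fundamental current} is a closed section $w_\bullet$ of $\cD_E$ that represents integration over the fibers. Its external powers again represent integration over the fibers. So the maps
\begin{equation}\label{eq:duality}
\begin{aligned}
\Omega_E&\to\cD^\Delta_V,&\beta&\mapsto\Delta_*(\beta\, w_\bullet),\\
\Omega^\Delta&\to\cD^\Delta_2,&U&\mapsto U\cdot(w_\bullet\times w_\bullet)
\end{aligned}
\end{equation}
are quasi-isomorphisms, up to shift.

All of these sheaves are soft, $E$ has finite dimension, and stabilizers are finite. Therefore the maps \eqref{eq:duality} remain quasi-isomorphisms on invariant sections, over $E$ or over a closed invariant subset $C$. Moreover, restriction of sections from $E$ to $C$ is surjective. Write $\Omega(E)$ for the invariant sections of $\Omega_E$.

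\subsection{Graph systems}
Consider symbols $\Gamma\otimes\alpha$, taken up to isomorphism. Here $\Gamma$ is any graph, with vertex set $V$, and $\alpha$ is a compactly supported section of $\Omega_{E^V}$. We treat the edges as anticommuting variables of degree $3$, give each vertex degree $-4$, and use the Koszul sign rule. Disjoint union defines a product. Besides $d$, there are two kinds of derivations.
\begin{itemize}
\item For a symmetric form $\sigma$ on $E^2$, put $\partial_\sigma=\sum_e\sigma_e\,\partial/\partial e$. Here $\sigma_e$ is $\sigma$ evaluated at the two ends of $e$.
\item For $\beta\in\fg(\Omega(E))$, put $c_\beta(\Gamma\otimes\alpha)=\sum_{\Gamma'}\pm\beta_{\Gamma'}\cdot(\Gamma/\Gamma')\otimes\alpha$. The sum is over connected subgraphs with at least one edge, whose edges are moved to the front. The form $\alpha$ is restricted to the corresponding diagonal, and $\beta_{\Gamma'}$ is evaluated at the collapsed vertex.
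\end{itemize}
Their graded commutators are
\begin{equation}\label{eq:comm}
\begin{gathered}
{}[d,\partial_\sigma]=\partial_{d\sigma},\qquad[d,c_\beta]=c_{d\beta},\qquad[c_\beta,c_{\beta'}]=c_{[\beta,\beta']},\\
[\partial_\sigma,\partial_{\sigma'}]=[\partial_\sigma,c_\beta]=0 .
\end{gathered}
\end{equation}
Indeed, deleting an edge and collapsing a subgraph that does not contain it can be done in either order. The same is true for collapsing two disjoint subgraphs. The remaining terms of $c_\beta c_{\beta'}$ are those in which the second subgraph contains the collapsed vertex, and they add up to $c_{\beta\bullet\beta'}$.

\begin{Definition}\label{def:system}
A \emph{system} on $E$ consists of the following data:
\begin{itemize}
\item a closed symmetric section $U$ of $\Omega^\Delta$, of degree $4$;
\item a Maurer--Cartan element $\theta\in\fg(\Omega(E))$;
\item for each connected graph $\Gamma$, a section $w_\Gamma$ of $\cD^\Delta_V$ of degree $3e-4v$, invariant under isomorphisms and alternating in the edges. For the single vertex, $w_\bullet$ must be a fundamental current.
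\end{itemize}
Define $w(\Gamma\otimes\alpha)=w_\Gamma(\alpha)$, using external products for disconnected graphs. We require
\begin{equation}\label{eq:system}
d\circ w=w\circ D,\qquad D=d+\partial_U+c_\theta .
\end{equation}
The system is \emph{reduced} if $\theta$ is reduced.
\end{Definition}

Since $D$ is a derivation, it suffices to check \eqref{eq:system} on connected graphs. There it is an equation in $\cD_V^\Delta$. Indeed, if deleting $e$ disconnects $\Gamma$, then the factor $U_e$ brings the support back to the small diagonal. So systems are local objects on $E$, and they pull back along morphisms.

By \eqref{eq:comm}, replacing $w$ with $w\circ e^{c_\beta}$ gives a new system, in which $\theta$ is changed by the gauge transformation $\beta$. Similarly, for a symmetric 3-form $\sigma$ we have
\begin{equation}\label{eq:sigma}
d\circ(w\circ e^{-\partial_\sigma})=(w\circ e^{-\partial_\sigma})\circ(d+\partial_{U-d\sigma}+c_\theta).
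\end{equation}

\begin{Proposition}\label{prop:standard}
Near a framed subset there is a system with $\theta=m$.
\end{Proposition}

\begin{proof}
We may assume that $E$ is smooth and framed. The fiberwise blow-up of $E^2$ along the diagonal has boundary $E\times S^3$. Near this boundary, choose a closed symmetric 3-form $\phi$ that restricts to the rotation-invariant form $\vol$ of total volume $\pm1$. Let $r$ be a fiberwise distance function, and let $\rho$ be a bump function equal to one near $0$. Put $\psi=\rho(tr)\phi$ and $U=d\psi$. Define
\[
w(\Gamma\otimes\alpha)=\int_{\bar C_V(E)/B}\ \prod_e\psi_e\wedge\alpha
\]
if $\Gamma$ has no loop, and $w_\Gamma=0$ otherwise. Here $\bar C_V(E)$ is the fiberwise Fulton--MacPherson space. Push $w$ forward by $\iota$, and pull $U$ back by the nearest-point retraction onto the fibers. The support conditions hold because the support of $\psi$ shrinks to the diagonal as $t\to\infty$.

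Now apply Stokes' theorem. The interior terms give $d+\partial_U$. The face on which a set $A$ of vertices collides contributes a factor $\int\prod_{e\subset A}\vol_e$, taken over configurations of $A$ in $\bR^4$ modulo translation and scaling. By Kontsevich's vanishing lemma \cite{Ko}, \cite[App.~E]{Wa21}, this factor is zero unless $A$ consists of two vertices joined by one edge. We fix the sign of $\vol$ so that these faces contribute $c_m$. For a graph with a loop, both sides of \eqref{eq:system} vanish, since $\Delta^*U=0$.
\end{proof}

We call such a system \emph{standard}. Any two sets of choices in this construction can be interpolated.

\begin{Proposition}\label{prop:extend}
Let $C\subset E$ be a closed invariant subset that meets every component. Every reduced system defined near $C$ extends to a reduced system on $E$.
\end{Proposition}

\begin{proof}
We use one principle. Given a surjection of acyclic complexes and a cocycle in the source, every primitive of its image lifts to a primitive of the cocycle. We apply this to restriction from $E$ to $C$ on the mapping cones of \eqref{eq:duality}. After each step, we average over the automorphisms of the graph.

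First extend $w_\bullet$. The given current differs near $C$ from a global fundamental current by a coboundary, and we extend a primitive.

For the single non-loop edge, the equations are
\[
dU=0,\qquad dw_\Gamma=U\cdot(w_\bullet\times w_\bullet)+\Delta_*w_\bullet .
\]
They ask for a primitive of a cocycle in the second cone. So the given solution extends.

Now let $\Gamma$ be any other connected graph, and suppose that all graphs with fewer edges have been treated. Provisionally set $\theta_\Gamma=0$ and $w_\Gamma=0$. Put
\[
F=d\theta+\tfrac12[\theta,\theta],\qquad y=wD-dw .
\]
Both vanish on graphs with fewer edges than $\Gamma$. We have $dF+[\theta,F]=0$. By \eqref{eq:comm}, we also have $dy+yD=wD^2=wc_F$. Evaluating these two identities on $\Gamma$ gives
\[
dF_\Gamma=0,\qquad dy_\Gamma=\Delta_*(F_\Gamma w_\bullet).
\]
So $(F_\Gamma,y_\Gamma)$ is a cocycle in the first cone. The equations to be solved are
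\[
F_\Gamma+d\theta_\Gamma=0,\qquad y_\Gamma+\Delta_*(\theta_\Gamma w_\bullet)-dw_\Gamma=0 .
\]
They ask for a primitive of this cocycle. So the given solution extends again.

This produces a system on $E$. To make it reduced, apply Lemma~\ref{lem:gauge} to the ideal $J$ of forms that vanish near $C$. We have $H^0(J)=0$ because $C$ meets every component.
\end{proof}

\section{Kontsevich classes of topological families}\label{sec:classes}

Let $C\subset E$ be framed, and possibly empty. Choose a reduced system that is standard near $C$. One exists by Propositions~\ref{prop:standard} and~\ref{prop:extend}. If $C$ misses some components, we first prescribe a standard system near auxiliary free orbits of manifold points in them. By \eqref{eq:closed}, every cocycle $\gamma$ gives a class
\[
\Theta_\gamma(E,C)=[\theta_\gamma]\in H^{k+5}(E,C).
\]
This class is linear in $\gamma$. We write $\Theta$ for the corresponding class with coefficients in $\cA_k$.

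\begin{Theorem}\label{thm:natural}
The class $\Theta(E,C)$ depends only on the family, the smooth structure near $C$ and the homotopy class of the framing. It is natural under morphisms that respect the framed subsets.
\end{Theorem}

\begin{proof}
Take two sets of choices, with presentations $\iota_0$ and $\iota_1$. Present the family $E\times\bR\to B\times\bR$ by $((1-\lambda(s))\iota_0,\lambda(s)\iota_1)$. Here $\lambda$ is smooth, equals $0$ near $(-\infty,0]$, and equals $1$ near $[1,\infty)$. Transport the two systems to these half-lines by pushing currents forward along the coordinate inclusions and pulling forms back along the projections. Near $C\times\bR$, interpolate by a standard system. Proposition~\ref{prop:extend} extends these data to a reduced system on $E\times\bR$. Its form $\theta_\gamma$ restricts to the two given forms, so they are cohomologous relative to $C$. Naturality follows because presentations and systems pull back.
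\end{proof}

\begin{Proposition}\label{prop:universal}
There is a class $\Theta\in H^{k+5}(\BSTop(4),*;\cA_k)$ with the following property. Let $E$ be a bundle of topological manifolds, with trivial group $H$, and let $C$ be a framed neighborhood retract. Then $\Theta(E,C)$ is the pullback of $\Theta$ under the map that classifies the vertical tangent microbundle and its framing.
\end{Proposition}

\begin{proof}
An oriented $\bR^4$-bundle $\xi$ over a manifold $N$, trivialized near a closed subset $N_0$, is a family with a framed subset. It therefore has a class in $H^{k+5}(\xi,\xi|_{N_0})=H^{k+5}(N,N_0)$. This class is natural and homotopy invariant. Every finite CW pair is homotopy equivalent to such a pair $(N,N_0)$. Real cohomology is the inverse limit over finite subcomplexes, so we obtain the universal class.

Represent a homology class of $(E,C)$ by a map $s$ from such a pair. After a homotopy, $ps$ is smooth, and near $N_0$ the map $s$ is smooth with values in the framed region. The Kister--Mazur theorem gives an $\bR^4$-bundle neighborhood $\xi$ of the section $s$ in $(ps)^*E$. It represents the pullback of the vertical tangent microbundle. Near $N_0$, we may take it to be the exponential chart defined by the framing. In this chart, the given framing is homotopic to the constant one. Now apply Theorem~\ref{thm:natural} to $\xi\to E$.
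\end{proof}

\section{Comparison with the integral of smooth bundles}\label{sec:compare}

A \emph{Euclidean end} of a bundle $E\to B$ over a compact base is a closed subset $C_\infty=B\times\{x\in\bR^4:|x|\ge1\}$ whose complement has compact closure. We assume that the product structure extends slightly inward, and we give $C_\infty$ the constant framing. Every boundary-trivialized disk bundle extends to a bundle with a Euclidean end.

\begin{Theorem}\label{thm:stokes}
Let $B$ be a compact oriented $(k+1)$-manifold. Let $E\to B$ be a bundle with acyclic fibers and a Euclidean end. Suppose that over a collar of $\partial B$ it is the extension of a framed smooth disk bundle. Put $C=C_\infty\cup E|_{\partial B}$. Then
\[
\langle\Theta(E,C),[E]\rangle=\pm\langle I,[E|_{\partial B}\to\partial B]\rangle,
\]
where the sign depends only on $k$.
\end{Theorem}

\begin{proof}
We first fix a propagator near infinity. Choose a smooth function $\lambda:[0,\infty]\to[0,1]$ that equals $0$ on $[0,1/3]$ and $1$ on $[1/2,\infty]$. For $x\ne y$, let $g(x,y)\in S^3$ be the direction of
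\[
\lambda(|y|/|x|)\,y-\lambda(|x|/|y|)\,x .
\]
Thus $g(x,y)=y/|y|$ when $|y|\ge3|x|$. We use this last formula also when $x\notin C_\infty$ and $|y|$ is large. Then $g^*\vol$ is defined off the diagonal, outside a compact subset of $E^2$.

The fibers of $E^2\to B$ have compactly supported cohomology only in degree $8$. Hence
\begin{equation}\label{eq:H4}
H^4_c(E^2)=0,\quad\text{both absolutely and relative to the part over }\partial B.
\end{equation}
The same holds for the bundle over $\partial B$. So over the collar we can choose, as usual, a propagator $\omega$: a closed symmetric 3-form on the blow-up of $E^2$ that restricts to $\vol$ on the boundary and equals $g^*\vol$ near infinity.

This propagator computes $I$. The usual boundary condition at infinity corresponds to $\lambda\equiv1$. Interpolate linearly between the two functions, and extend the resulting boundary values to a closed form. Consider the face on which a set $A$ of vertices goes to infinity. At least $3|A|/2$ edges meet $A$. The product of their forms is pulled back from a space of dimension $4|A|$, including the interpolation parameter. It has degree at least $9|A|/2$, so it vanishes. The other faces are unchanged, and they vanish or cancel as in \cite[App.~E]{Wa21}.

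Now choose a reduced system that is standard near $C$. Take $\phi=\omega$ over the collar and $\phi=g^*\vol$ far out in the end. By \eqref{eq:H4}, there is a symmetric section $\sigma$ of $\Omega_{E^2}$ with $d\sigma=U$, such that $\sigma=\psi-\omega$ over $\partial B$ and $\sigma=\psi-g^*\vol$ outside a compact set. Put $W=w\circ e^{-\partial_\sigma}$. By \eqref{eq:sigma},
\begin{equation}\label{eq:W}
d\circ W=W\circ(d+c_\theta).
\end{equation}
Over $\partial B$, the current $W_\Gamma$ of a graph without loops is integration against $\prod_e\omega_e$.

We claim that $W_\Gamma$ has compact support when $\Gamma$ is admissible. Suppose that some vertex is very far out. Then there is a large $R$ such that no vertex satisfies $R\le|x|\le3R$, while the set $A$ of vertices with $|x|>3R$ is nonempty. Near such a configuration, the support condition on $w$ forces every edge between $A$ and its complement to be replaced by $-\sigma=g^*\vol$. This form depends only on the endpoint in $A$. So $W_\Gamma$ is an external product, and one factor is integration over $\bar C_A(\bR^4)$ against $\prod g_e^*\vol$, taken over the edges that meet $A$. This product has degree at least $9|A|/2>4|A|$, so it is zero. The claim follows.

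We may therefore apply \eqref{eq:W} to $\gamma\otimes1$. Since $\theta$ is reduced, only single edges and whole graphs contribute to $c_\theta$. We obtain
\[
d\,W(\gamma\otimes1)=W(\delta\gamma\otimes1)+w_\bullet(\theta_\gamma)=w_\bullet(\theta_\gamma).
\]
Fix a large $t$ and integrate over $B$.
\end{proof}

\begin{Corollary}\label{cor:sphere}
Let $N$ be a closed oriented $(k+1)$-manifold. Let $E\to N$ be a bundle whose fiber is compact and has the cohomology of $S^4$. If $E$ contains an open subbundle $N\times\bR^4$, then $\langle\Theta(E),[E]\rangle=0$.
\end{Corollary}

\begin{proof}
Inversion, composed with a reflection, makes $N\times(D^4\setminus0)$ a Euclidean end of $E\setminus(N\times0)$. The latter bundle has acyclic fibers. Use the resulting framing on $N\times S^3$ to split $\langle\Theta(E),[E]\rangle$ into two relative terms. The outer term is zero by Theorem~\ref{thm:stokes}. The class on $N\times(D^4,S^3)$ is pulled back from $H^{k+5}(D^4,S^3)=0$.
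\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

\subsection{Cocompact actions on acyclic fibers}

\begin{Theorem}\label{thm:acyclic}
Let $\cY\to B$ be a bundle over a closed connected manifold, with acyclic fiber $Y$. Suppose $H$ acts trivially on $B$, and properly and cocompactly on $\cY$. Then $\Theta(\cY)=0$ in $H^{k+5}_H(\cY;\cA_k)$.
\end{Theorem}

\begin{proof}
We compare $\cY$ with $B\times Y$ by mapping both to a space that depends only on $B$ and $H$.

\emph{Step 1: coarse systems.}
Let $\bA$ be the space of finitely supported functions $H\to\bR$ with sum $1$. It is the union of the finite-dimensional affine spaces $\bA_S$, for finite $S\subset H$. A form on $B\times\bA^V$ is a compatible collection of sections of $\Omega$ on the spaces $B\times\bA_S^V$. A compactly supported current is a compactly supported section of $\cD$ on one of these spaces. As before, both are germs at $t=\infty$.

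For each of $\cY$ and $B\times\bA$, define three complexes:
\begin{itemize}
\item $A$, the invariant forms;
\item $P$, the invariant forms on the fiber square that, for each compact set $K$, vanish near $K\times_B hK$ for all but finitely many $h$;
\item $D_V$, the $H$-coinvariants of the compactly supported currents on the $V$-th fiber power.
\end{itemize}
By summing over $H$, we regard elements of $D_V$ as invariant currents. On $B\times\bA^V$, the test forms are those that, for each compact $K$, vanish near all but finitely many of the sets $\prod_vh_vK$.

A \emph{coarse system} is defined as in Definition~\ref{def:system}, except that we only require $U\in P$ and $w_\Gamma\in D_V$. If $\sigma\in P$ and the edge $e$ joins two connected graphs, then $\sigma_e\cdot(w_{\Gamma_1}\times w_{\Gamma_2})$ is a sum of finitely many orbits of compactly supported currents. So \eqref{eq:comm}, \eqref{eq:system} and \eqref{eq:sigma} apply unchanged. Every system on $\cY$ is a coarse system.

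\emph{Step 2: comparison.}
Let $\chi$ be a compactly supported function on $\cY$ that equals one on a compact set meeting every orbit. Include the functions $x_h=\chi\circ h^{-1}$ among the coordinates of the presentation. Let $\beta\ge0$ be a smooth function that vanishes near $0$ and has $\beta(1)>0$. Then
\[
\varphi=\Bigl(\beta(x_h)\Big/\sum_g\beta(x_g)\Bigr)_{h\in H}
\]
is an equivariant smooth map from a neighborhood of $\cY$ to $\bA$. Locally, it takes values in some $\bA_S$.

We claim that $\varphi^*$ on $A$ and on $P$, and $\varphi_*$ on $D_V$, are quasi-isomorphisms. Before taking invariants or coinvariants, the complexes defining $A$ and $D_V$ have cohomology $H^*(B)$ on both sides, because the fibers are acyclic. The complex $P$ consists of the $H\times H$-invariant forms on the fiber square with coefficients in the bimodule $\bR H$. Before taking invariants, it has cohomology $H^*(B)\otimes\bR H$ on both sides. The map $\varphi$ respects these identifications.

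The coordinates of $\bA$ form an equivariant partition of unity. It exhibits the modules of forms as summands of coinduced modules, and the modules of currents as summands of induced modules. The complexes of forms are bounded below, and those of currents are bounded above. So taking invariants and coinvariants preserves these quasi-isomorphisms, which proves the claim.

The same argument shows that $\Delta_*:D_1\to D_V$ is a quasi-isomorphism, and that $D_1$ has cohomology $H^*(B)\otimes H_{-*}(H)$. Local duality on $\cY$ now shows that the maps
\begin{equation}\label{eq:coarse}
A\to D_V,\qquad P\to D_2
\end{equation}
given by the formulas \eqref{eq:duality} are quasi-isomorphisms. By the claim and the projection formula, this also holds on $B\times\bA$, with fundamental current $\varphi_*w_\bullet$. Applying this to a single fiber gives $H^j(H)\cong H_{4-j}(H)$. In particular,
\begin{equation}\label{eq:dimH}
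H^j(H)=H_j(H)=0\qquad\text{for }j>4 .
\end{equation}

\emph{Step 3: pushing systems forward.}
Take a reduced system on $\cY$. The algebra $\fh$ is complete for the filtration by $b_1$, and its graded pieces are finite-dimensional. By the Goldman--Millson theorem \cite{DR}, a filtered quasi-isomorphism of complete dg Lie algebras induces a bijection on gauge classes of Maurer--Cartan elements. So, after a gauge transformation from $\fh$, we have $\theta=\varphi^*\theta'$ for a reduced $\theta'$ on $B\times\bA$. By Step 2, we can also write $U=\varphi^*U'+d\sigma$ with $U'$ and $\sigma$ symmetric and in $P$. Then \eqref{eq:sigma} shows that
\[
\bigl(U',\ \theta',\ \varphi_*(w\circ e^{-\partial_\sigma})\bigr)
\]
is a reduced coarse system on $B\times\bA$. Moreover, $\varphi^*[\theta'_\gamma]=\Theta_\gamma(\cY)$.

\emph{Step 4: uniqueness.}
Restrict this coarse system to a point of $B$, and pull it back to $B$. We obtain a second reduced coarse system on $B\times\bA$. Its class $[\theta''_\gamma]$ comes from $H^{k+5}(H)=0$. By \eqref{eq:dimH}, the two fundamental currents represent elements of $H^0(B)\otimes H_4(H)$. They agree over a point, so they are cohomologous.

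Place the two systems at the ends of $B\times[0,1]$, and join their fundamental currents. The proof of Proposition~\ref{prop:extend} applies, with \eqref{eq:coarse} in place of \eqref{eq:duality} and with restriction to the two ends in place of restriction to $C$. Indeed, this restriction is surjective, and both cones are acyclic. We obtain a reduced coarse system over $B\times[0,1]$. Hence $[\theta'_\gamma]=[\theta''_\gamma]=0$.
\end{proof}

\subsection{End compactifications}
In this subsection, $X$ is closed and has a cover $\widehat X$ as in $(*)$, with deck group $G$. Let $\Sigma=\widehat X\cup Z$ be the compactification by the space $Z$ of ends. It is compact, metrizable and 4-dimensional. Results like the next lemma go back to Raymond \cite{Ra}.

\begin{Lemma}\label{lem:ends}
The space $\Sigma$ is an oriented cohomology 4-manifold with the cohomology of $S^4$.
\end{Lemma}

\begin{proof}
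Since $Z$ is totally disconnected, we have $H^j_c(O)=H_{4-j}(O\setminus Z)$ for every open set $O$ and every $j\ge2$. This computes $H^j(\Sigma)$ for $j\geq 2$. It also gives $H^4_c(O)=\bR$ for connected $O$, because $Z$ does not separate $O$.

The map $H^1_c(\widehat X)\to H^1(\Sigma)$ is onto. Since $H^1(\widehat X)=0$, every class in $H^1_c(\widehat X)$ is the differential of a function that is locally constant near infinity. Such a class comes from $H^0(Z)$. Hence $H^1(\Sigma)=0$.

An end has a basis of neighborhoods $O$ that are components of $\Sigma\setminus K$, where $K$ is a compact connected codimension zero submanifold. The set $\Sigma\setminus O$ is connected, so $H^0_c(O)=H^1_c(O)=0$. For $i=1,2$, the natural map
\[
H^{3-i}(K)=H_{i+1}(\widehat X,\widehat X\setminus K)\to H_i(\widehat X\setminus K)
\]
is onto. For large $K'\supset K$, the map $H^{3-i}(K')\to H^{3-i}(K)$ is zero, since $H_{3-i}(\widehat X)=0$. This proves the required condition in degrees $2$ and $3$.
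\end{proof}

By Dunwoody's theorem \cite{Du}, $G$ acts on a tree $T$ with finite quotient and finite edge stabilizers, such that each vertex stabilizer $G_v$ is finite or one-ended. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
H^j(G)\cong\prod_{v\in T/G}H^j(G_v)\qquad(j\ge2).
\end{equation}

\begin{Lemma}\label{lem:vertex}
Each infinite $G_v$ fixes an end $\epsilon_v$ and acts properly and cocompactly on the acyclic space $Y_v=\Sigma\setminus\epsilon_v$.
\end{Lemma}

\begin{proof}
Since $G_v$ is one-ended, its orbits converge to a single end $\epsilon_v$. Choose an equivariant map $\widehat X\to T$. The preimage of each edge midpoint is compact, because edge stabilizers are finite. Cut $T$ at the midpoints of the edges at $v$. Then $\widehat X$ is the union of a central part, on which $G_v$ acts cocompactly, and one branch for each edge at $v$.

The closure of the central part in $\Sigma$ adds only the point $\epsilon_v$. Each branch has compact frontier, so its closure is a compact subset of $Y_v$. A compact subset of $\widehat X$ meets only finitely many branches. It follows that every neighborhood of $\epsilon_v$ contains all but finitely many of them. So $Y_v$ is the locally finite union of the central part and the closures of the branches. The branches form finitely many $G_v$-orbits and have finite stabilizers. This proves that the action is proper and cocompact. The space $Y_v$ is acyclic by Lemma~\ref{lem:ends}.
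\end{proof}

By \eqref{eq:dimH} and \eqref{eq:MV}, we have $H^j(G)=0$ for $j>4$.

\begin{Theorem}\label{thm:vanish}
Let $k\ne3,7$, and let $E\to B=S^{k+1}$ be a topological $X$-bundle. Suppose that the vertical tangent microbundle has a vector bundle structure on the complement $E^\circ$ of a small open ball. Then $\Theta(E)=0$.
\end{Theorem}

\begin{proof}
The clutching map of $E$ is defined on the simply connected space $S^k$. So it lifts to $G$-equivariant homeomorphisms of $\widehat X$. These are isotopic to the identity, and hence fix every end. We obtain bundles $\widehat E\subset\bar E$ over $B$ with fibers $\widehat X\subset\Sigma$.

Choose a smooth manifold $M$ with a highly connected map to $BG$, and form the family
\[
\bar E_G=\bar E\times_G\widetilde M\to B\times M .
\]
By naturality, the restriction of $\Theta(\bar E_G)$ to $\widehat E\times_G\widetilde M$ is the pullback of $\Theta(E)$. This pullback is injective in degree $k+5$. So it suffices to prove that $\Theta(\bar E_G)=0$. We use the Gysin sequence
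\[
H^{k+5}(B\times M)\to H^{k+5}(\bar E_G)\to H^{k+1}(B\times M).
\]

\emph{The fiber integral vanishes.}
Let $\Fr\to E^\circ$ be the oriented frame bundle. We claim that the map
\[
H_{k+1}(\Fr)\to H_{k+1}(B\times M)=\bR[B]\oplus H_{k+1}(G)
\]
is onto. The second summand is zero for $k\ge4$. For $k=2$, the maps $H_3(\Fr(X))\to H_3(X)\to H_3(G)$ are onto, because $SO(4)$ and $\widehat X$ have no real homology in degrees $1$ and $2$.

To reach $[B]$, pass to the $G$-cover $\widehat{\Fr}$, and let $F$ be the homotopy fiber of $\widehat{\Fr}\to B$. Through degree $k$, the cohomology ring of $F$ is that of $\Fr(\widehat X)$. If $\widehat X$ is noncompact, this ring is $H^*(\widehat X)\otimes H^*(SO(4))$, which is generated in degree $3$. If $\widehat X$ is compact, it has Euler number $2$, and the ring is generated in degrees $3$ and $7$. The map $H^k(F)\to H^0(F)$ in the Wang sequence is a derivation, so it vanishes on decomposable classes. Since $k\ne3,7$, it is zero. Thus $H_{k+1}(\widehat{\Fr})\to H_{k+1}(B)$ is onto, which proves the claim.

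By Thom's theorem, $H_{k+1}(\Fr)$ is spanned by maps from closed oriented manifolds $N$. For each of these, the pullback of $\bar E_G$ to $N$ has a section that lies in the manifold part and has trivial vertical tangent microbundle. So the pullback contains an open subbundle $N\times\bR^4$. Corollary~\ref{cor:sphere} shows that the fiber integral of $\Theta(\bar E_G)$ vanishes on $N$. By the claim, the fiber integral is zero.

\emph{The remaining class vanishes.}
We now know that $\Theta(\bar E_G)$ is pulled back from a class $a\in H^{k+5}(B\times BG)$. By \eqref{eq:MV}, it suffices to show that $a$ vanishes on $B\times BG_v$ for each infinite $G_v$. Let $\cY_v\subset\bar E$ be the subbundle with fiber $Y_v$. Then $H^*_{G_v}(\cY_v)=H^*(B\times BG_v)$. Apply naturality to the morphisms
\[
\bar E_G\leftarrow\cY_v\times\widetilde M\to\cY_v .
\]
This identifies the restriction of $a$ with $\Theta(\cY_v)$. The latter is zero by Lemma~\ref{lem:vertex} and Theorem~\ref{thm:acyclic}.
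\end{proof}

\section{Applications to diffeomorphism groups of 4-manifolds}\label{sec:appl}

\subsection{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The Euler class $e$ and the rational Pontryagin class $p_1$ are defined on $\BSTop(4)$, and they generate $H^*(\BSO(4))$. So there is a polynomial $q(e,p_1)$ such that $\Theta-q$ vanishes on $\BSO(4)$. Moreover, $\Theta-q$ has a unique lift $\bar\Theta\in H^{k+5}(\BSTop(4),\BSO(4);\cA_k)$. Since $k+5>4$, the polynomial $q$ is decomposable.

The tangent microbundle gives a map $\cF(X)\times[0,1]\times X\to\BSTop(4)$. It has the standard lift to $\BSO(4)$ over $\{0\}\times X\cup[0,1]\times\partial X$, and the tautological lift over $\{1\}\times X$. Let $I_X$ be the integral of $\bar\Theta$ over $[0,1]\times X$.

Consider a framed smooth disk bundle over a closed oriented $k$-manifold $N$. Its topological trivialization gives a bundle over $N\times[0,1]$ that is smooth and framed over both ends. The two lifts agree outside $D^4$. So $m_X^*I_X$ evaluates on $N$ as $\bar\Theta$ does on $N\times([0,1]\times D^4,\partial)$. Products of relative classes vanish on this pair, so $q$ contributes nothing. By Proposition~\ref{prop:universal} and Theorem~\ref{thm:stokes}, the value is $\pm\langle I,[N]\rangle$. We absorb the sign into $\bar\Theta$. Such manifolds $N$ span real homology, so $m_X^*I_X=I$. Surjectivity follows from $I(\alpha_\eta)=\eta$.

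(2) We first check that $\pi_2(X)\otimes\bQ=0$ implies $(*)$. If $X$ is closed, take the universal cover. Otherwise, apply Davis's reflection trick \cite{Da}, \cite[\S11.1]{Da2}. It embeds $X$ in a closed oriented smooth manifold that is covered by an infinite boundary connected sum of copies of $X$. The universal cover of this sum is a tree of copies of $\widetilde X$ glued along disks. So its rational $H_2$ vanishes.

Now assume $(*)$. We have $\cA_3=\cA_7=0$ by the table in \cite[\S2.2]{Wa21}, so we may assume $k\ne3,7$. The group $\cA_k$ is divisible. It therefore suffices to show that $I(\alpha)=0$ for every $\alpha\in\pi_k\BDiff_\partial(D^4)$ that becomes trivial in $\cM^{fs}(X)$. Extending bundles trivially, we may replace $X$ with the closed manifold in $(*)$. Passing to a multiple, we may assume that $\alpha$ is framed.

The $X$-bundle defined by $\alpha$ has two extensions over $D^{k+1}$. One is topological and comes from the Alexander trick. The other is formally smooth and exists by assumption. Glue them to a topological bundle $E\to S^{k+1}$. Its vertical tangent microbundle is linear outside a ball $D^{k+1}\times D^4$. By (1), $\bar\Theta$ evaluates on $[E]$ to $\pm I(\alpha)$.

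The polynomial $q$ is zero unless $k\equiv3\pmod4$. In that case $k\ge11$, so $H^8(E)=0$ and $q$ vanishes on $E$. Hence $I(\alpha)=\pm\langle\Theta(E),[E]\rangle$. This is zero by Theorem~\ref{thm:vanish}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:top} and~\ref{cor:sm}]
A framed multiple of $\alpha_\eta$ gives a map $D^{k+5}/\partial\to\BSTop(4)$. The class $\bar\Theta$ evaluates on it to the same multiple of $\pm\eta$. This bounds the Hurewicz image. The statement about fiber integrals holds because $\bar\Theta$ vanishes on $\BSO(4)$. Finally, $m_X$ factors through $\Sm(X)$, so $I_X$ maps $\pi_k\Sm(X)\otimes\bR$ onto $\cA_k$.
\end{proof}

\subsection{Sharpness}
Let $\lambda_X$ be the $\bZ[\pi_1X]$-valued intersection form on $\pi_2X$.

\begin{Proposition}\label{prop:die}
Suppose that $\lambda_X(a,b)$ is a nonzero integer for some $a,b\in\pi_2X$. Then every $\alpha^X_\eta$ has finite order.
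\end{Proposition}

We use Dax's theorem \cite[Thm.~3.7]{Ga}, \cite{KT}. Let $c$ be a properly embedded arc in an oriented 4-manifold $N$. The fundamental group of the space of arcs, based at $c$, maps onto $\pi_2N$. The kernel is generated by \emph{spinnings}. A spinning drags a finger of $c$ along a nontrivial element of $\pi_1N$ and swings it around a meridian sphere of $c$. Since $\pi_2SO(3)=0$, the same statement holds for framed arcs, except that the image is the kernel of $w_2$.

We also recall Watanabe's construction for an admissible trivalent graph $\Gamma$ with $2k$ vertices \cite[\S3]{Wa21}, \cite[\S\S2--3]{BW}. Let $c_0$ be a trivial framed arc in $N_0=S^1\times D^3$. Put
\[
N_{\rm I}=N_0\natural(S^1\times D^3),\qquad N_{\rm II}=N_0\natural(S^2\times D^2).
\]
Each vertex gives a handlebody in $D^4$, which is the exterior of $c_0$ in $N_{\rm I}$ or in $N_{\rm II}$. There are $k$ handlebodies of each type, and they are disjoint. Each has three \emph{leaves}: the circle $x$ of $N_0$, the circle $y$ or the sphere $s$ of the second summand, and the meridian sphere of $c_0$. For each edge, a circle leaf and a sphere leaf form a standard Hopf link in a small ball. We call these two leaves partners.

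For a word $u$ in the commutator subgroup of $\langle x,y\rangle$, let $c_u\subset N_{\rm I}$ be the arc representing $u$. We frame it so that it is standard in $D^4$. Type I surgery replaces $c_0$ by $c_u$, for a commutator $u$. Type II surgery moves $c_0$ through a loop of framed arcs. This loop sweeps out a Whitehead product of $x$ and $s$, so its class is $f(x)s$ with $f\in\bZ[x^{\pm1}]$ and $f(1)=0$. Take the product of the classes $[c_u]-[c_0]$ and of these loops over all vertices. The result is a class $h_\Gamma\in H_k(\BDiff_\partial(D^4);\bQ)$, and it is the Hurewicz image of $\pm\alpha_\Gamma$.

To \emph{fill} a leaf is to attach a handle along it. Type I surgery becomes trivial when any one leaf is filled, because homotopic arcs are isotopic. Type II surgery becomes trivial when the meridian is filled. By Dax's theorem and $f(1)=0$, it also becomes trivial when $x$ is filled. If the partner of a leaf is not used in a surgery, then the spanning disk of the leaf fills it inside $D^4$. In these cases the product class vanishes. We call this the \emph{free leaf principle}.

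\begin{proof}[Proof of Proposition~\ref{prop:die}]
It suffices to treat a single graph $\Gamma$.

\emph{Step 1: type II is a loop of type I.}
Let $j_\tau:N_{\rm I}\to N_{\rm II}$ be a loop of embeddings that is the identity on $N_0$. We let the $y$-handle start in trivial position and sweep out $s$. Write $f=\sum f_nx^n$ and put $u=\prod_nx^ny^{f_n}x^{-n}$. Then the loop $j_\tau(c_u)$ has class $f(x)s$. By Dax's theorem, it differs from Watanabe's loop by a loop inside $N_0$. That loop does not use $s$. So it contributes zero to $h_\Gamma$, by the free leaf principle for the circle partner of $s$.

We may therefore use $j_\tau(c_u)$ at every type II vertex. This loop also becomes trivial when $s$ is filled. So the free leaf principle now holds for all leaves.

\emph{Step 2: cutting an edge.}
The graph $\Gamma$ has fewer than $k$ bridges. To see this, delete the bridges. The resulting pieces form a tree. A piece meeting one, two, or more bridges has at least three, two, or one vertices respectively, and the first kind outnumber the third. So $n\ge1$ bridges require at least $2n+2$ vertices. Hence there is a type II vertex $v$ whose leaf $s$ lies on an edge $e$ that is not a bridge.

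Replace the handlebody at $v$ by the type I handlebody embedded by $j_0$. Choose a ball $D_0\subset\operatorname{Int}D^4$ that contains all the handlebodies and spanning disks, apart from the two handles on $e$ and their disks. These two handles are now both 1-handles. The first carries the partner of $s$, and the second is the $y$-handle at $v$. Let $W$ be their union with $D_0$. The loop $j_\tau$ gives a loop $\ell_\tau:W\to D^4$, in which the second handle sweeps out the meridian sphere $\mu=s$ of the first.

Performing all the surgeries inside $W$ gives a class $h'\in H_{k-1}(\BDiff_\partial(W);\bQ)$. Here we use that $\Gamma\setminus e$ is connected and still has a type II vertex. Thus, at the base points of the loops, the type I surgeries can be undone one at a time. By construction, $h_\Gamma$ is obtained by moving $h'$ along $\ell$.

For a set $S$ of vertices, let $h_S$ be the class obtained by doing surgery only at $S$. If $S$ is nonempty and proper, then it has a free leaf on an edge other than $e$, so $h_S=0$. The coproduct of $h'$ is $\sum\pm h_S\otimes h_T$. The sum is over pairs that cover all vertices and have only type I vertices in common. Hence $h'$ is primitive.

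The manifold $W$ is the product of a planar surface with $D^2$, so $\BDiff_\partial(W)$ is a connected $H$-space. By the Milnor--Moore theorem, a nonzero multiple $Lh'$ is the Hurewicz image of a class $\beta\in\pi_{k-2}\Diff_\partial(W)$. Let $W^+\cong S^1\times D^3$ be obtained by filling the first handle. Then $h'$ vanishes for $W^+$. The rational Hurewicz map of an $H$-space is injective. So, after increasing $L$, we may assume that $\beta$ is trivial in $\Diff_\partial(W^+)$.

\emph{Step 3: a homomorphism.}
Conjugating $\beta$ by embeddings gives a map $\Emb(W,X)\to\Omega^{k-2}\Diff_\partial(X)$. On fundamental groups, it induces
\[
\Psi:\pi_1\Emb(W,X)\to\pi_{k-1}\Diff_\partial(X)\otimes\bQ .
\]
The target is abelian, so $\Psi$ is invariant under free homotopy. It vanishes on loops that extend to embeddings of $W^+$. For $X=D^4$, the Hurewicz image of $\Psi(\ell)$ is $\pm Lh_\Gamma$. Since $\BDiff_\partial(D^4)$ is an $H$-space, $\Psi(\ell)=\pm L\alpha_\Gamma$. By naturality, $\Psi(\ell)=\pm L\alpha^X_\Gamma$ for every $X$.

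\emph{Step 4: pushing the first handle.}
Let $a_1,a_2\subset X_0=X\setminus\operatorname{Int}D_0$ be the framed cores of the two handles. Consider loops that move only $a_2$. A spinning is supported near a 1-complex, so it can be chosen to miss the spanning disk of $a_1$. It then extends to $W^+$, and $\Psi$ vanishes on it. By Dax's theorem, $\Psi$ induces a linear map $\Psi'$ on $\pi_2(X_0\setminus a_1)\otimes\bQ$. We have $\Psi'(\mu)=\Psi(\ell)$.

Double $a$ and $b$, so that $w_2$ vanishes on them. Move $a_1$ through a loop of framed arcs that sweeps out $a$. By general position, this loop avoids $a_2$. Extend it to an isotopy $\Phi_\tau$ of $X_0$ that fixes $a_2$ and the boundary. Invariance under free homotopy gives $\Psi'\circ\Phi_{1*}=\Psi'$.

Represent $b$ in $X_0\setminus a_1$. In $X_0\times[0,1]$, the cylinder $b\times[0,1]$ meets the trace of $a_1$ at the intersection points of $a$ and $b$. Remove small balls around these points, and straighten the trace using $\Phi_\tau$. In the universal cover, this gives the relation
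\[
\Phi_{1*}b=b\pm\lambda_X(a,b)\,\mu .
\]
Hence $\Psi'(\mu)=0$, and $\alpha^X_\Gamma$ is rationally trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\pi=\pi_1X$ and $P=\pi_2X\otimes\bQ$. In both cases, $H^2(\pi;\bQ\pi)=H^3(\pi;\bQ\pi)=0$. By Poincar\'e duality and universal coefficients, $\lambda_X$ is therefore nonsingular on $P$. If $P$ has a nonzero free summand, then $\lambda_X$ takes the value $1$ on $P$. After clearing denominators, Proposition~\ref{prop:die} applies.

Suppose $\pi$ is finite. If $b_2(X)=0$, then $X$ is a rational homology sphere, and the trivial cover satisfies $(*)$. In general, the equivariant Euler characteristic gives
\[
P\oplus\bQ^2\cong(\bQ\pi)^{2+b_2(X)} .
\]
So $P$ has a free summand when $b_2(X)>0$.

Suppose $\pi$ is free. Then submodules of free $\bQ\pi$-modules are free. In particular, the 2-cycles of $\widetilde X$ form a direct summand of the 2-chains, so $P$ is finitely generated. Since $P$ is isomorphic to its dual, it embeds in a free module, and hence is free. Its rank is $b_2(X)$, because $P\otimes_\pi\bQ=H_2(X;\bQ)$. Thus either $P=0$ and the universal cover satisfies $(*)$, or $P$ has a nonzero free summand.
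\end{proof}

\end{document}
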